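\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sech}{sech}

\title[Non-axially symmetric solutions for every $\rho>32\pi$]
{Non-axially symmetric solutions of the mean field equation on $\mathbb{S}^2$ for every $\rho>32\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract}: Gui and Hu found solutions of the mean field equation on the sphere with tetrahedral symmetry when the parameter $\rho$ is slightly larger than $32\pi$. We show that a non-axially symmetric solution exists for every $\rho>32\pi$, and also for every $\rho\in(24\pi,30\pi]$. If $\rho>32\pi$ and $\rho\notin\{48\pi\}\cup(80\pi,96\pi]$, the solution can be chosen with tetrahedral symmetry, and the threshold $32\pi$ is optimal for this symmetry. In the other cases the solution has dihedral symmetry. The proof uses Morse theory in spaces of invariant functions, together with estimates for axially symmetric solutions.
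\end{quote}

\section{Introduction}

\noindent The subject of this paper is the mean field equation
\begin{equation}\label{eq:mfe}
\Delta u+\rho\left(\frac{e^u}{\int_{\Sp}e^u\,dA}-\frac1{4\pi}\right)=0
\end{equation}
on the round unit sphere. A solution is \emph{axially symmetric} if it is invariant under all rotations about some axis. We ask for which $\rho$ there is a solution that is not axially symmetric.

Li \cite{Li} showed that solutions can blow up only when $\rho$ tends to a multiple of $8\pi$. Chen and Lin \cite{CL1,CL2} sharpened the blow-up analysis and computed the Leray--Schauder degree on every closed surface. On the sphere the degree is zero for $\rho>16\pi$. Nonconstant axially symmetric solutions were nevertheless found by Lin \cite{Lin2} and by Dolbeault, Esteban and Tarantello \cite{DET}.

In the direction of uniqueness, all solutions are constant when $0<\rho<8\pi$ (Lin \cite{Lin1}), when $8\pi<\rho\le16\pi$ (Gui and Moradifam \cite{GM}), and when $\rho=24\pi$ (Chen, Gui, Moradifam and Zhang \cite{CGMZ}). For $16\pi<\rho<24\pi$, axial symmetry is proved under additional hypotheses in \cite{SSTW,GM2}.

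Gui and Hu \cite{GH} constructed non-axially symmetric solutions for $\rho\in(32\pi,32\pi+\epsilon_0)$, with $\epsilon_0$ small. Their solutions have the symmetry of a regular tetrahedron and blow up at its vertices. They also indicated the analogous construction for the equilateral triangle, at $24\pi$, and for the other platonic solids. The general theorem of Esposito and Figueroa \cite{EF} gives solutions with $m$ blow-up points for $\rho$ slightly larger than $8\pi m$. Du, Gui, Jin and Li \cite{DGJL} obtained non-axially symmetric solutions bifurcating from the constants at $\rho=4n(n+1)\pi$, for odd $n\ge3$. Each of these constructions starts from a discrete set of parameters. We know of no earlier result that covers all large $\rho$.

Here we remove the smallness assumption from the existence theorem of Gui and Hu: non-axially symmetric solutions exist on the whole half-line $\rho>32\pi$. This includes the multiples of $8\pi$ and the values at which the constant solution is degenerate.

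Our method is variational. We compare low sublevels of the energy with spaces of formal barycenters, following Djadli and Malchiodi \cite{DM,Dj,Ma}, and we replace the Palais--Smale condition by a deformation argument of Lucia \cite{Lu}. De Marchis \cite{DeM} used these tools and the Morse inequalities to count solutions. Spaces of invariant barycenters resemble the weighted barycenter spaces of Carlotto and Malchiodi \cite{CM}. The main work is to show that axially symmetric solutions cannot account for the homology of these spaces.

Section 2 contains the main theorem and the results that we quote. In Section 3 we set up the Morse theory, and in Section 4 we apply it to the tetrahedral group. Section 5 studies the linearized operator at axially symmetric solutions. In Section 6 we use it to treat the remaining parameters.

\section{Main Result and Preliminaries}

\noindent Put $\lambda=\rho/4\pi$ and $d\omega=dA/4\pi$. Integrals over $\Sp$ are taken with respect to $d\omega$. We identify solutions that differ by a constant. With the normalization $\int e^u=1$, equation \eqref{eq:mfe} becomes
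\begin{equation}\label{eq:norm}
\Delta u+\lambda(e^u-1)=0 .
\end{equation}

Let $\xi_1,\dots,\xi_4$ be the points $(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs. Let $T_d\subset O(3)$ be the symmetry group of this tetrahedron, and let $O_h=T_d\times\{\pm\mathrm{Id}\}$. We use the conformal coordinates
\[
y=(\sech t\cos\theta,\ \sech t\sin\theta,\ \tanh t)\in\Sp .
\]
The group $D_{nh}$ is generated by $\theta\mapsto-\theta$, $\theta\mapsto\theta+2\pi/n$ and $t\mapsto-t$. The group $D_{5d}\subset D_{10h}$ is generated by $\theta\mapsto-\theta$ and $(t,\theta)\mapsto(-t,\theta+\pi/5)$.

\begin{theorem}\label{th:main}
For every $\rho\in(24\pi,30\pi]\cup(32\pi,\infty)$, equation \eqref{eq:mfe} has a smooth solution that is not axially symmetric. More precisely:
\begin{enumerate}
\item[(i)] If $\rho\in(32\pi,48\pi)\cup(48\pi,80\pi]\cup(96\pi,\infty)$, there is such a solution invariant under $T_d$.
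\item[(ii)] If $\rho\in(24\pi,30\pi]\cup\{48\pi\}$, there is one invariant under $D_{3h}$. If $\rho\in(80\pi,96\pi]$, there is one invariant under $D_{5d}$.
\item[(iii)] If $8\pi<\rho\le32\pi$, every $T_d$-invariant solution is constant. Any family $u_\rho$ of nonconstant $T_d$-invariant solutions satisfies
\[
\frac{\rho\,e^{u_\rho}\,dA}{\int_{\Sp}e^{u_\rho}\,dA}\rightharpoonup8\pi\sum_{j=1}^4\delta_{\xi_j}\qquad\text{as }\rho\downarrow32\pi,
\]
after replacing $u_\rho(y)$ by $u_\rho(-y)$ where necessary.
\end{enumerate}
\end{theorem}

\begin{remark}
By (iii), the solutions in (i) concentrate near $32\pi$ in the same way as those of \cite{GH}. By \cite{CGMZ}, the endpoint $24\pi$ cannot be included in the theorem.
\end{remark}

\begin{remark}
Above $24\pi$, only the window $30\pi<\rho\le32\pi$ is left undecided, and we have not been able to settle it. A rough numerical integration, which is not a proof and is not used below, suggests that Lemma \ref{lm:three} fails from about $\rho=31\pi$ on. The triangular solutions may end there, so the window may contain a true gap.
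\end{remark}

We now state the results that we quote. Modulo constants, solutions are the critical points of
\[
I_\lambda(u)=\frac{\norm u^2}{2\lambda}-\log\int e^u
\]
on the Hilbert space $X=\{u\in H^1(\Sp):\int u=0\}$, with $\norm u^2=\int|\nabla u|^2$. Its gradient is $u/\lambda-K(u)$, where $K$ is compact. Let $\B_m$ be the set of probability measures on $\Sp$ supported at no more than $m$ points, with the weak topology.

\begin{lemma}[\cite{Li}, {\cite[Theorem 1.1]{CL1}}]\label{lm:compact}
Let $u_k$ solve \eqref{eq:norm} with parameters $\lambda_k\to\lambda>2$, and let $\norm{u_k}_{C^2}\to\infty$. Then $\lambda=2p$ for an integer $p$. Along a subsequence, $e^{u_k}d\omega$ converges to the uniform measure on $p$ distinct points, and $\lambda_k>2p$.
\end{lemma}

The last inequality holds because the leading term in the Chen--Lin expansion of $\lambda_k-2p$ is, on the round sphere, a positive multiple of $2p-2$.

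\begin{lemma}[\cite{Dj,Ma}]\label{lm:conc}
If $2m<\lambda<2m+2$ and $I_\lambda(u_k)\to-\infty$, then every weak limit of the measures $e^{u_k}d\omega/\int e^{u_k}$ belongs to $\B_m$.
\end{lemma}

\begin{lemma}[Sphere covering inequality, {\cite[Section 3]{GM}}]\label{lm:sci}
Let $\lambda>2$. If two distinct solutions $u,v$ of \eqref{eq:norm} agree on the boundary of a lune or an octant $\Omega$, then $\int_\Omega(e^u+e^v)>2/\lambda$.
\end{lemma}

This is the inequality of \cite{GM} in a stereographic coordinate $z$. Indeed, with $h=4(1+|z|^2)^{-2}$, both $\log(\lambda he^u)$ and $\log(\lambda he^v)$ solve $\Delta_z w+e^w=(\lambda-2)h>0$.

We also need two inequalities in one variable. Keller's inequality \cite{Ke} says that, for $W\in L^2(\R)$ and $\phi\in H^1(\R)$,
\begin{equation}\label{eq:keller}
\int_\R(\phi'^2-W\phi^2)\ge-\Big(\frac3{16}\int_\R W^2\Big)^{2/3}\int_\R\phi^2 .
\end{equation}
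Favard's inequality \cite{Fa} says that, for $P\ge0$ concave on $[0,a]$,
\begin{equation}\label{eq:favard}
\int_0^aP^2\le\frac4{3a}\Big(\int_0^aP\Big)^2 .
\end{equation}

Finally, a function that is axially symmetric about two distinct axes is constant. Hence a nonconstant $T_d$-invariant function is never axially symmetric. For the same reason, an axially symmetric function invariant under $D_{3h}$ or $D_{5d}$ is an even function of $t$ alone.

\section{Morse Theory with Symmetry}\label{sec:morse}

\noindent Fix $\lambda>2$, and let $m$ be the integer with
\[
2m<\lambda\le2m+2 .
\]
We first modify $I_\lambda$ outside a ball, so that the case $\lambda=2m+2$ needs no separate treatment.

Choose $2m<\lambda_2<\lambda_1<\lambda$. By Lemma \ref{lm:compact}, there is $R$ such that all critical points of all $I_\mu$ with $\mu\in[\lambda_2,\lambda]$ satisfy $\norm u<R$. Let $\eta$ be a smooth function that vanishes on $[0,R^2]$ and satisfies $0\le2\eta'\le1/\lambda_1-1/\lambda$, with equality on the right on $[(R+1)^2,\infty)$. Set
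\[
E(u)=I_\lambda(u)+\eta(\norm u^2).
\]
A critical point of $E$ is a critical point of some $I_\mu$ with $\mu\in[\lambda_1,\lambda]$. Thus $E$ and $I_\lambda$ have the same critical points and agree near them. For $\norm u\ge R+1$ we have $E=I_{\lambda_1}+\mathrm{const}$. In particular this holds wherever $E$ or $I_{\lambda_1}$ is sufficiently negative.

For a finite group $G\subset O(3)$, let $X_G$ and $\B_m^G$ be the sets of $G$-invariant elements of $X$ and $\B_m$. Put $E_G^c=\{u\in X_G:E(u)\le c\}$. Since $\nabla E$ is equivariant, critical points of $E|_{X_G}$ are solutions. Homology has coefficients in $\mathbb Z_2$. The critical groups of an isolated critical point $u$ of $E|_{X_G}$ at level $c$ are $C_q^G(u)=H_q(E_G^c,E_G^c\setminus\{u\})$.

\begin{lemma}\label{lm:deform}
Suppose that $E|_{X_G}$ has finitely many critical points, and let $a<b\le\infty$ be regular values. If $(a,b)$ contains no critical value, then $E_G^a$ is a deformation retract of $E_G^b$. If it contains exactly one critical value $c$, then inclusions induce an isomorphism
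\[
H_*(E_G^b,E_G^a)\cong\bigoplus_u C_*^G(u),
\]
where $u$ runs over the critical points at level $c$.
\end{lemma}

\begin{proof}
We use the idea of \cite{Lu}. Let $\epsilon=1/\lambda_2-1/\lambda_1$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,R+1]$ and to $1$ on $[R+2,\infty)$. Let $V(u)$ be the point of least norm on the segment
\[
\{\nabla E(u)+su:\ 0\le s\le\epsilon\chi(\norm u)\}.
\]
The field $V$ is locally Lipschitz and equivariant, and $\langle V,z\rangle\ge\norm V^2$ for every $z$ on the segment. Therefore $\langle V,\nabla E\rangle\ge\norm V^2$ everywhere, and $\langle V,\nabla I_{\lambda_2}\rangle\ge0$ for $\norm u\ge R+2$.

We have $V(u)=\alpha(u)u-K(u)$ with $1/\lambda\le\alpha(u)\le1/\lambda_2$. Hence $V$ vanishes only at critical points of $E$, and $V=\nabla E$ near them. Moreover, a bounded sequence with $V(u_k)\to0$ has a convergent subsequence.

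Consider the flow of $-V/(1+\norm V)$. It decreases $E$. In the region $\norm u\ge R+2$ it also decreases $I_{\lambda_2}$, and there $I_{\lambda_2}-E=\frac\epsilon2\norm u^2+\mathrm{const}$. So trajectories issuing from a bounded set remain in a bounded set as long as $E\ge a$. The usual proofs of the two assertions \cite[Chapter I, \S\S3--4]{Ch} need compactness only along such trajectories, and so they apply to this flow.
\end{proof}

\begin{lemma}\label{lm:bary}
There are $L_0$ and a continuous map $\Psi:E_G^{-L_0}\to\B_m^G$ such that $\Psi_*:H_*(E_G^{-L})\to H_*(\B_m^G)$ is onto for all $L\ge L_0$. If $G'\supset G$ is a finite group and $L$ is large, then $\Psi_*$ maps $H_*(E_{G'}^{-L})$ into the image of $H_*(\B_m^{G'})$.
\end{lemma}

\begin{proof}
Associate to each measure its vector of moments of degree at most $2m$. This map is injective on $\B_m$. It identifies $\B_m^G$ with a compact semialgebraic set, which can be triangulated and is therefore a retract of a neighborhood. If $u\in X_G$ and $E(u)$ is sufficiently negative, Lemma \ref{lm:conc} for $\lambda_1$ shows that the moments of $e^ud\omega/\int e^u$ lie in this neighborhood. Let $\Psi(u)$ be their image under the retraction.

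For $\sigma\in\B_m^G$ and large $\Lambda$, consider the $G$-invariant function
\[
\varphi_\sigma(y)=\log\int\frac{\Lambda^2\,d\sigma(y')}{(1+\Lambda^2|y-y'|^2)^2}.
\]
If $d(y)$ is the Euclidean distance to the support of $\sigma$, then $|\nabla\varphi_\sigma|\le\min(2\Lambda,4/d)$ and $\varphi_\sigma\le-2\log\Lambda-4\log d$. Also $\int e^{\varphi_\sigma}$ is bounded below by a positive constant. Hence $\int|\nabla\varphi_\sigma|^2\le8m\log\Lambda+C$, and $\Phi(\sigma)=\varphi_\sigma-\int\varphi_\sigma$ satisfies
\[
I_{\lambda_1}(\Phi(\sigma))\le(4m/\lambda_1-2)\log\Lambda+C\to-\infty
\]
uniformly in $\sigma$ as $\Lambda\to\infty$. At the same time $e^{\varphi_\sigma}d\omega/\int e^{\varphi_\sigma}\rightharpoonup\sigma$ uniformly. So for large $\Lambda$ the map $\Phi$ takes values in $E_G^{-L}$, and $\Psi\circ\Phi$ is homotopic to the identity. This proves the first assertion.

The subpolyhedron $\B_m^{G'}$ is a deformation retract of a neighborhood in $\B_m^G$. By Lemma \ref{lm:conc}, this neighborhood contains $\Psi(E_{G'}^{-L})$ for large $L$. This proves the second assertion.
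\end{proof}

\begin{proposition}\label{prop:morse}
Suppose that there are only finitely many $G$-invariant solutions.
\begin{enumerate}
\item[(a)] For $q\ge1$ we have $\dim\widetilde H_{q-1}(\B_m^G)\le\sum_u\dim C_q^G(u)$, where the sum runs over these solutions.
\item[(b)] Let $G'\supset G$ be finite. Suppose that every $G$-invariant solution $u$ is $G'$-invariant, and that $I_\lambda''(u)$ is positive definite on the orthogonal complement of $X_{G'}$ in $X_G$. Then $H_*(\B_m^{G'})\to H_*(\B_m^G)$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L$ large. Since $X_G$ is contractible, $\widetilde H_{q-1}(E_G^{-L})\cong H_q(X_G,E_G^{-L})$. Thus (a) follows from Lemmas \ref{lm:deform} and \ref{lm:bary}.

For (b), write elements of $X_G$ as $v+w$, with $v\in X_{G'}$ and $w\perp X_{G'}$. The Hessian at a critical point $u$ is a compact perturbation of $\mathrm{Id}/\lambda$, so it is coercive in $w$. Hence, on a product of small balls around $u$, the function $w\mapsto E(v+w)$ is strictly convex. Its minimum is at $w=0$, because $\nabla E(v)\in X_{G'}$. The homotopy $v+sw$, $0\le s\le1$, and excision show that $C_*^{G'}(u)\to C_*^G(u)$ is an isomorphism.

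We apply Lemma \ref{lm:deform} and the five lemma to one critical level after another. It follows that $H_*(X_{G'},E_{G'}^{-L})\to H_*(X_G,E_G^{-L})$ is an isomorphism, and hence so is $H_*(E_{G'}^{-L})\to H_*(E_G^{-L})$. Now (b) follows from Lemma \ref{lm:bary}.
\end{proof}

We recall the shifting theorem \cite[Chapter I, \S5]{Ch}. Let an isolated critical point $u$ have Morse index $i$ and nullity $\nu$ in $X_G$. Then its critical groups are those of the Lyapunov--Schmidt reduced function on the kernel, shifted in degree by $i$. In particular,
\begin{equation}\label{eq:shift}
C_q^G(u)=0\ \text{ if }q\notin[i,i+\nu],\qquad
\dim C_q^G(u)\le1\ \text{ if }\nu\le1 .
\end{equation}
At $u=0$, the numbers $i$ and $\nu$ count the independent $G$-invariant spherical harmonics of degree $l\ge1$ with $l(l+1)<\lambda$ and with $l(l+1)=\lambda$, respectively.

\section{Tetrahedral Solutions}

\noindent For large $\lambda$, the constant solution has index about $\lambda/24$ in $X_{T_d}$. The next lemma produces homology in about twice that degree.

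\begin{lemma}\label{lm:homology}
If $m\ge12$, there is an integer $q\ge(m-3)/6$ such that $\dim\widetilde H_{q-1}(\B_m^{T_d})\ge3$.
\end{lemma}

\begin{proof}
A fundamental domain of $T_d$ is a spherical triangle. The orbits of its vertices $v_1,v_2,v_3$ have $4$, $4$ and $6$ points. Points of the open sides have orbits of size $12$, and interior points have orbits of size $24$. Define the weight of a finite subset of the triangle as the sum of its orbit sizes. Then $\B=\B_m^{T_d}$ is the space of probability measures on the triangle whose support has weight at most $m$.

Let $\mathcal C$ be the set of $\sigma\in\B$ for which $\operatorname{supp}\sigma\cup\{v_1\}$ has weight at most $m$. It is compact, semialgebraic and star-shaped with respect to $\delta_{v_1}$. So $\B$ is homotopy equivalent to $\B/\mathcal C$. The set $\B\setminus\mathcal C$ consists of the measures whose support omits $v_1$ and has weight in $(m-4,m]$.

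We divide $\B\setminus\mathcal C$ into strata according to the numbers $e_2,e_3\in\{0,1\}$ of atoms at $v_2,v_3$, the numbers $n_1,n_2,n_3$ of atoms on the open sides, and the number $n_0$ of interior atoms. Put $j=n_1+n_2+n_3+2n_0$. A stratum has weight $4e_2+6e_3+12j$ and dimension $e_2+e_3+2j-n_0-1$. Write $m=12k+r$ with $0\le r\le11$. The possibilities are
\[
\begin{array}{c|c|c}
r&(e_2,e_3,j)&q:=e_2+e_3+2j\\ \hline
0,1&(0,0,k),\ (1,1,k-1)&2k\\
2,3&(0,0,k)&2k\\
4,5&(1,0,k)&2k+1\\
6,7&(1,0,k),\ (0,1,k)&2k+1\\
8,9&(0,1,k)&2k+1\\
10,11&(1,1,k)&2k+2
\end{array}
\]
Thus $q$ depends only on $m$, it satisfies $q\ge(m-3)/6$, and $\B/\mathcal C$ has dimension $q-1$.

A stratum with $n_0=0$ is an open $(q-1)$-cell, parametrized by the masses and the ordered positions of the atoms. Since $k\ge1$, there are at least three such cells. Consider a limit point of one of them that lies outside it. This measure still has no interior atom. In the limit, some atoms have vanished, merged or moved from a side to a vertex, so the number $e_2+e_3+2(n_1+n_2+n_3)$ has dropped below $q$. By the table, the limit point belongs to $\mathcal C$.

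The closures of these cells therefore form a wedge of $(q-1)$-spheres in $\B/\mathcal C$. For a triangulation compatible with the strata, this wedge is a subcomplex, and $\B/\mathcal C$ has no $q$-cells. So the classes of the spheres are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
The basic polynomial invariants of $T_d$ have degrees $2,3,4$, and those of $O_h$ have degrees $2,4,6$. So the number of independent invariant harmonics of degree $l$ is the number of pairs of integers $a,b\ge0$ with $3a+4b=l$ for $T_d$, and with $4a+6b=l$ for $O_h$.

Suppose that $0$ is the only $T_d$-invariant solution. In each of four cases we contradict Proposition \ref{prop:morse}(a).

If $8<\lambda<12$, then $m\in\{4,5\}$ and $\B_m^{T_d}$ consists of two points. But $i=\nu=0$, so $C_1^{T_d}(0)=0$.

If $12<\lambda\le16$, then $m\in\{6,7\}$ and $\B_m^{T_d}$ consists of three points. But $\nu=0$, so $\dim C_1^{T_d}(0)\le1$.

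If $16<\lambda\le20$, we use $O_h\supset T_d$. Here $m\in\{8,9\}$, and $\B_m^{O_h}$ consists of two points, the octahedron and the cube. For $\lambda<20$ we have $i=\nu=0$. For $\lambda=20$ we have $i=0$, and the kernel is spanned by $Z=y_1^4+y_2^4+y_3^4-\frac35$. The reduced function is $-\frac{s^3}6\int Z^3+O(s^4)$, and $\int Z^3=384/125125\neq0$. In both cases $C_1^{O_h}(0)=0$.

If $\lambda>24$, then $m\ge12$. Lemma \ref{lm:homology} gives $\dim C_q^{T_d}(0)\ge3$ for some $q\ge(\lambda-8)/12$. By \eqref{eq:shift}, $\nu\ge2$ and $q\le i+\nu$. The first condition forces $\lambda=l(l+1)$ with $l=12$ or $l\ge15$. Comparing areas,
\[
i+\nu+1=\#\{(a,b):a,b\ge0,\ 3a+4b\le l\}\le\frac{(l+7)^2}{24}.
\]
For $l\ge15$ this yields $i+\nu<(l^2+l-8)/12\le q$. For $l=12$ a direct count gives $i+\nu=10<148/12\le q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
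Let $2<\lambda\le8$, and let $u$ be a $T_d$-invariant solution of \eqref{eq:norm}. The half-turns about the coordinate axes belong to $T_d$, so $v(y)=u(-y)$ agrees with $u$ on the coordinate planes. If $v\ne u$, summing Lemma \ref{lm:sci} over the eight octants gives $2>16/\lambda$, which is false. So $u$ is $O_h$-invariant.

In particular $u$ is even and $\pi/2$-periodic in $\theta$. Hence $u(t,\theta+\pi/4)$ agrees with $u$ on the meridians $\theta=\pi/8+j\pi/4$. These bound eight lunes, and the same argument shows that $u$ is invariant under a rotation of order $8$. The rotation group of the cube is a maximal closed subgroup of $SO(3)$, so $u$ is constant.

Now let $u_k$ be nonconstant $T_d$-invariant solutions with $\lambda_k\downarrow8$. A subsequence bounded in $C^2$ would converge to $0$. This is excluded by the implicit function theorem, because $\Delta+8$ is invertible. By Lemma \ref{lm:compact}, a subsequence concentrates on a $T_d$-invariant set of four points. The only such sets are $\{\xi_j\}$ and $\{-\xi_j\}$.
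\end{proof}

\section{The Linearized Operator}

\noindent For dihedral groups we must control the axially symmetric solutions. We call a solution of \eqref{eq:norm} \emph{zonal} if it is an even function of $x=y_3=\tanh t$ alone.

\begin{lemma}\label{lm:finite}
For each $\lambda>2$ there are finitely many zonal solutions.
\end{lemma}

\begin{proof}
In terms of the polar angle $s$, consider
\[
u_{ss}+\cot s\,u_s+\lambda(e^u-1)=0,\qquad u(0)=\alpha,\quad u_s(0)=0 .
\]
The solution is unique. It exists on $[0,\pi/2]$, since $\frac12u_s^2+\lambda(e^u-u)$ is nonincreasing there, and it depends analytically on $\alpha$. Zonal solutions correspond to the zeros of $\alpha\mapsto u_s(\pi/2)$. These form a bounded set by Lemma \ref{lm:compact}, and hence a finite set.
\end{proof}

Let $u$ be zonal, and let $\lambda>6$. Put $W=\lambda(1-x^2)e^u$. For $\phi=\sum_{n\ge1}\phi_n(t)\cos n\theta$ we have
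\begin{equation}\label{eq:hessian}
I_\lambda''(u)(\phi,\phi)=\frac1{4\lambda}\sum_{n\ge1}\int_\R\big((\partial_t\phi_n)^2+(n^2-W)\phi_n^2\big)\,dt .
\end{equation}
To estimate $W$ we use the odd function $P=(1-x^2)u'$, where primes denote $x$-derivatives. This substitution and integral identities of the kind below come from \cite{FFGG,GW}. The equation gives
\begin{equation}\label{eq:P}
P'=\lambda(1-e^u),\qquad(1-x^2)P''=-\lambda e^uP=(P'-\lambda)P .
\end{equation}
Since $P(1)=0$ and $P'<\lambda$,
\begin{equation}\label{eq:lip}
-P\le\lambda(1-x).
\end{equation}
If $u\not\equiv0$, all zeros of $P$ are simple, by uniqueness for the initial value problem.

Multiplying the second equation in \eqref{eq:P} by $P$ and integrating between two zeros $b<c$ of $P$, we obtain
\begin{equation}\label{eq:ray}
\int_b^c(1-x^2)P'^2\,dx=(\lambda-1)\int_b^cP^2\,dx .
\end{equation}
Multiplying it by $x-c$, where $c$ is any zero of $P$, we obtain
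\begin{equation}\label{eq:mom}
\int_c^1P^2\,dx=-2\int_c^1\big[(\lambda-6)x-(\lambda-2)c\big]P\,dx .
\end{equation}
Put $N=\int_0^1P^2dx$. We have $\int_0^\infty W^2dt=\int_0^1(1-x^2)(\lambda-P')^2dx$. Expanding the square and using \eqref{eq:ray} and \eqref{eq:mom} on $(0,1)$, we find
\begin{equation}\label{eq:W2}
\int_0^\infty W^2\,dt=\frac23\lambda^2+\frac{(\lambda-2)(\lambda-3)}{\lambda-6}\,N .
\end{equation}

\begin{lemma}\label{lm:nodal}
Let $u\not\equiv0$ be zonal. If $6<\lambda<31$, then $P$ has at most one zero in $(0,1)$. If $6<\lambda<13$, then $P<0$ on $(0,1)$.
\end{lemma}

\begin{proof}
If $P$ has $j$ zeros in $(0,1)$, it has $k=2j+2$ nodal intervals in $(-1,1)$. Its restrictions to these intervals span a $k$-dimensional space. By \eqref{eq:ray}, the Rayleigh quotient of the Legendre operator equals $\lambda-1$ on this space. The $k$-th Legendre eigenvalue is $k(k-1)$, so $\lambda\ge k(k-1)+1$. This bounds $j$ as claimed. When $j=0$, the sign of $P$ follows from \eqref{eq:mom} with $c=0$.
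\end{proof}

\begin{lemma}\label{lm:three}
If $6<\lambda\le15/2$ and $u$ is zonal, then $-\partial_t^2+9-W$ is positive definite on $H^1(\R)$.
\end{lemma}

\begin{proof}
Let $\kappa=\lambda(\lambda-6)/3$, and let $\zeta=\min\{\kappa x,\lambda(1-x)\}$ on $[0,1]$. A direct computation gives
\[
N_0:=\int_0^1\zeta^2=2(\lambda-6)\int_0^1x\zeta=\frac{\lambda^2(\lambda-6)^2}{3(\lambda-3)^2}.
\]
By \eqref{eq:lip}, $(\kappa x-\zeta)(-P-\zeta)\le0$. We integrate this, and use \eqref{eq:mom} with $c=0$ and the Cauchy--Schwarz inequality:
\[
\frac\lambda6(N-N_0)\le-\int_0^1\zeta P-N_0\le\sqrt{N_0}\,\big(\sqrt N-\sqrt{N_0}\big).
\]
Since $\lambda>6$, it follows that $N\le N_0$. By \eqref{eq:W2},
\[
\int_\R W^2dt\le\frac43\lambda^2+\frac{2\lambda^2(\lambda-2)(\lambda-6)}{3(\lambda-3)} .
\]
The right side is increasing in $\lambda$ and equals $143.75$ at $\lambda=15/2$. Thus $\frac3{16}\int_\R W^2<27$, and \eqref{eq:keller} gives the result.
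\end{proof}

\begin{lemma}\label{lm:five}
If $20<\lambda\le24$ and $u$ is zonal, then $\mathcal L=-\partial_t^2+25-W$ is positive definite on $H_0^1(0,\infty)$.
\end{lemma}

\begin{proof}
If $u\equiv0$, then $W\le24$ and the claim is clear. Let $u\not\equiv0$. By \eqref{eq:P},
\begin{equation}\label{eq:jacobi}
\mathcal L(P\cosh t)=24P\cosh t .
\end{equation}
Recall that $\mathcal L\ge c$ as soon as there is a positive $C^1$, piecewise $C^2$ function $\psi$ on $(0,\infty)$ with $\mathcal L\psi\ge c\psi$. If $P$ has no zero in $(0,1)$, we take $\psi=|P|\cosh t$. Otherwise $P$ has exactly one zero $a\in(0,1)$, by Lemma \ref{lm:nodal}.

\medskip
\emph{Case 1: $P<0$ on $(0,a)$ and $P>0$ on $(a,1)$.} Then $u$ decreases on $(0,a)$ and increases on $(a,1)$. By Rolle's theorem and \eqref{eq:P}, there are $0<b<a<c<1$ with $P'(b)=P'(c)=0$ and $u\le0$ on $[b,c]$. Define $\psi/\cosh t$ to be $P/P(b)$ for $x\le b$, to be $1$ for $b\le x\le c$, and to be $P/P(c)$ for $x\ge c$. Then $\psi$ is positive and $C^1$. On the outer intervals $\mathcal L\psi=24\psi$ by \eqref{eq:jacobi}. On the middle interval $\mathcal L\psi=(24-W)\psi\ge24b^2\psi$. This settles Case 1.

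\medskip
\emph{Case 2: $P>0$ on $(0,a)$ and $P<0$ on $(a,1)$.} We bound $N$ and apply \eqref{eq:keller}.

We first show that $a>3/5$. Substitute $x=\sin\beta$ and $v=P\sqrt{\cos\beta}$ in \eqref{eq:ray} on $(0,a)$. With $\beta_0=\arcsin a$, this gives
\[
\int_0^{\beta_0}\Big[v_\beta^2-\Big(\frac14+\frac1{4\cos^2\beta}\Big)v^2\Big]d\beta=(\lambda-1)\int_0^{\beta_0}v^2d\beta .
\]
If $a\le3/5$, then $\beta_0<0.644$ and $\cos\beta\ge4/5$. Wirtinger's inequality then yields $\lambda-1\ge(\pi/0.644)^2-41/64>23$, which is false.

Next put
\[
N_1=\int_0^aP^2,\qquad N_2=\int_a^1P^2,\qquad S=\int_a^1|P|,\qquad M=\int_0^axP .
\]
For $x\ge a$ we have $(\lambda-6)x-(\lambda-2)a\le18(x-11a/9)$. So \eqref{eq:mom} with $c=a$ shows that $a<9/11$. Together with \eqref{eq:lip}, it also gives
\[
N_2\le864\int_{11a/9}^1(1-x)\Big(x-\frac{11a}9\Big)dx=144\Big(1-\frac{11a}9\Big)^3<2.74 .
\]
By the Cauchy--Schwarz inequality, $(aS)^2\le144a^2(1-a)(1-11a/9)^3$. The right side decreases on $[3/5,9/11]$, and its value at $3/5$ is less than $0.394$. Hence
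\[
aS<0.63 .
\]

On $(0,a)$ we have $P''=-pP$, where $p=\lambda e^u/(1-x^2)$ is positive and increasing. In particular $P$ is concave there. Let $\widetilde P(x)=P(a-x)$. On $(0,a/2)$,
\[
(\widetilde P'P-P'\widetilde P)'=\big(p(x)-p(a-x)\big)P\widetilde P<0,
\]
and the Wronskian vanishes at $0$. So $\widetilde P/P$ decreases to its value $1$ at $a/2$. Thus $\widetilde P\ge P$ on $(0,a/2)$, which gives $M\ge\frac a2\int_0^aP$. By \eqref{eq:favard},
\[
M^2\ge\frac{3a^3}{16}N_1\ge\frac{N_1}{25}.
\]

Subtracting \eqref{eq:mom} with $c=a$ from \eqref{eq:mom} with $c=0$, we get
\[
N_1=2(\lambda-6)(aS-M)+8aS\le2(\lambda-6)\Big(0.63-\frac{\sqrt{N_1}}5\Big)+5.04 .
\]
If $N_1\ge7.84=2.8^2$, the right side is at most $36\cdot0.07+5.04=7.56$, which is absurd. Hence $N=N_1+N_2<10.6$. By \eqref{eq:W2},
\[
\frac3{16}\int_0^\infty W^2dt\le\frac3{16}\Big(384+\frac{77}3\cdot10.6\Big)<124<5^3 .
\]
We conclude by applying \eqref{eq:keller}, with $W$ and $\phi$ extended by zero to $t<0$.
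\end{proof}

For $\lambda=12$ we need information of a different kind. Let
\[
Y=(1-x^2)^{3/2}\cos3\theta ,
\]
a $D_{3h}$-invariant harmonic of degree $3$.

\begin{lemma}\label{lm:twelve}
If $\lambda=12$ and $u\not\equiv0$ is zonal, then $I_\lambda''(u)(Y,Y)<0$ and $I_\lambda(u-\int u)<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:nodal}, $u$ is strictly decreasing on $[0,1]$, as is $(1-x^2)^3$. Chebyshev's integral inequality gives
\[
I_\lambda''(u)(Y,Y)=\int Y^2-\int e^uY^2<0 .
\]

Let $Q=-P$ and $g(v)=v\coth(v/2)$. The function $g$ is even, and increasing for $v>0$. Since $\int|\nabla u|^2=\lambda\int u(e^u-1)$ and $Q'=\lambda(e^u-1)$,
\[
I_\lambda\Big(u-\int u\Big)=\frac12\int_0^1u(e^u+1)\,dx=\frac1{2\lambda}\int_0^1g(u)Q'\,dx .
\]
The function $Q$ increases from $0$ to its maximum $Q_*$, attained where $u=0$, and then decreases to $0$. For $0<s<Q_*$ let $x_+(s)<x_-(s)$ be the two points where $Q=s$, and put $u_\pm(s)=u(x_\pm(s))$. Then $u_+>0>u_-$, and the last integral equals $\int_0^{Q_*}\big(g(u_+)-g(u_-)\big)ds$. It suffices to show that $|u_-|>u_+$.

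Let $\Theta(v)=e^v-1-v$. Then $QQ'=-\lambda(1-x^2)(\Theta(u))'$, and so
\[
\Theta(u_\pm(s))=\int_s^{Q_*}\frac{r\,dr}{\lambda(1-x_\pm(r)^2)} .
\]
Therefore $\Theta(u_-)>\Theta(u_+)>\Theta(-u_+)$, which gives $|u_-|>u_+$.
\end{proof}

\section{Solving the Remaining Cases}

\noindent We now prove Theorem \ref{th:main}(ii), beginning with the two intervals.

\begin{proposition}\label{prop:intervals}
There is a non-axially symmetric solution invariant under $D_{3h}$ if $6<\lambda\le15/2$, and one invariant under $D_{5d}$ if $20<\lambda\le24$.
\end{proposition}

\begin{proof}
Suppose not. Then all solutions invariant under the group $G$ in question are zonal, and they are finite in number by Lemma \ref{lm:finite}. We contradict Proposition \ref{prop:morse}(b).

Let $6<\lambda\le15/2$, so that $m=3$. Take $G=D_{3h}$ and $G'=D_{6h}$. The orthogonal complement of $X_{G'}$ in $X_G$ involves only the modes $\phi_n(t)\cos n\theta$ with $n=3,9,15,\dots$. By \eqref{eq:hessian} and Lemma \ref{lm:three}, the Hessian at every zonal solution is positive definite on it. But $\B_3^G$ consists of three points, namely the pair of poles and two equatorial triangles, while $\B_3^{G'}$ is one point. So the map on $H_0$ is not onto.

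Let $20<\lambda\le24$, so that $m\in\{10,11\}$. Take $G=D_{5d}$ and $G'=D_{10h}$. The orthogonal complement now consists of the modes with $n=5,15,25,\dots$ and $\phi_n$ odd in $t$. By Lemma \ref{lm:five}, the Hessian is positive definite on it. The set $\B_m^{G'}$ consists of three points, namely the pair of poles and two equatorial decagons.

On the other hand, $\B_m^G$ consists of the uniform measures on the following orbits: the pair of poles, the orbit of $(t,\theta)=(0,\pi/10)$, and the orbits of the points $(t,0)$ with $t\in\R$. These last orbits are distinct, and they converge to the pair of poles as $t\to\pm\infty$. Thus $\B_m^G$ is the disjoint union of a circle and a point, and the map on $H_1$ is not onto.
\end{proof}

From now on $\lambda=12$, $m=5$ and $G=D_{3h}$. We need two more lemmas.

\begin{lemma}\label{lm:quartic}
The origin is an isolated critical point in $X_G$, and $C_1^G(0)\neq0$.
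\end{lemma}

\begin{proof}
Let $\mathcal P_l$ denote the Legendre polynomials. The invariant harmonics of degrees $1$ to $3$ are spanned by $\mathcal P_2(x)$ and $Y$. So $i=\nu=1$, and it suffices to show that the reduced function is $\gamma s^4+O(s^5)$ with $\gamma>0$. We have
\[
Y^2=\tfrac8{35}-\tfrac8{21}\mathcal P_2+\tfrac{72}{385}\mathcal P_4-\tfrac8{231}\mathcal P_6+\tfrac12(1-x^2)^3\cos6\theta .
\]
Let $(Y^2)_l$ be the component of degree $l$, and put $n_l=\int(Y^2)_l^2$. Then
\[
n_0=\tfrac{64}{1225},\quad n_2=\tfrac{64}{2205},\quad n_4=\tfrac{576}{148225},\quad n_6=\tfrac1{13}\big(\tfrac8{231}\big)^2+\tfrac{128}{3003}.
\]
For small $u\in X$,
\[
\log\int e^u=\frac12\int u^2+\frac16\int u^3+\frac1{24}\int u^4-\frac18\Big(\int u^2\Big)^2+O(\norm u^5).
\]
The Lyapunov--Schmidt correction to $sY$ is therefore
\[
s^2\sum_{l=2,4,6}\frac{6\,(Y^2)_l}{l(l+1)-12}+O(s^3).
\]
Since $\int Y^3=0$, the reduced function has no cubic term, and
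\begin{align*}
\gamma&=-\frac32\sum_{l=2,4,6}\frac{n_l}{l(l+1)-12}-\frac{n_0+n_2+n_4+n_6}{24}+\frac{n_0}8\\
&=\frac{n_0}{12}+\frac{5n_2}{24}-\frac{11n_4}{48}-\frac{11n_6}{120}.
\end{align*}
As $n_0>0.052$, $n_2>0.029$, $n_4<0.004$ and $n_6<0.043$, we get $\gamma>0.005$.
\end{proof}

\begin{lemma}\label{lm:connected}
There is $C$ such that, for all large $L$, any two points of $E_G^{-L}$ can be joined by a path in $E_G^{-L+C}$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda_1\in(10,12)$ be as in Section \ref{sec:morse}. It suffices to prove the statement for $I_\mu$ in place of $E$ and, by density, for smooth endpoints. Below, $C$ does not depend on $L$ or on the endpoints.

We pass to the free energy, as in \cite{CLMP}. For a bounded probability density $f$, Jensen's inequality gives
\[
I_\mu(v)\le\frac{\norm v^2}{2\mu}-\int vf+\int f\log f ,
\]
with equality if $f=e^v/\int e^v$. The right side is convex in $v\in X$. It is minimized by the solution $v_f$ of $-\Delta v=\mu(f-1)$, and its minimum is
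\[
F(f)=\int f\log f+\mu\iint\log|y-y'|\,f(y)f(y')+\mathrm{const}.
\]
Thus $I_\mu(v_f)\le F(f)$. If $I_\mu(u)\le-L$ and $f=e^u/\int e^u$, then $F(f)\le-L$, and $I_\mu\le-L$ on the segment from $u$ to $v_f$. So it suffices to join two such densities by an $L^2$-continuous path of invariant densities on which $F\le-L+C$.

There are three orbits with at most five points: the pair of poles and two equatorial triangles. Every measure in $\B_5^G$ gives mass at least $1/5$ to each point of one of them, and $1/5>2/\mu$. By Lemma \ref{lm:conc}, if $L$ is large, then for one of these orbits $\mathcal O$ the density $f$ has mass greater than $2/\mu$ in each cap of radius $1/4$ centered on $\mathcal O$.

Let $D$ be the union of the caps of radius $r\in[1/4,1/2]$ centered on $\mathcal O$. The values of $r$ for which $D$ contains exactly one of two given points $y,y'$ form a set of length at most $C|y-y'|$. By averaging, we can choose $r$ so that
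\begin{equation}\label{eq:cross}
\int_D\int_{\Sp\setminus D}\big|\log|y-y'|\big|\,f(y)f(y')\le C .
\end{equation}
Let $p>2/\mu$ be the mass of $f$ in each of these caps. For $\tau\ge0$, define $f_\tau$ by pushing forward the part of $f$ in each cap under the dilation by $e^{-\tau}$ in normal coordinates, and leaving $f$ unchanged outside $D$. Up to bounded factors, the dilation multiplies distances by $e^{-\tau}$ and areas by $e^{-2\tau}$. Using \eqref{eq:cross} and $\log|y-y'|\le\log2$ for the cross terms, we obtain
\[
F(f_\tau)\le F(f)+\tau|\mathcal O|\,p(2-\mu p)+C\le-L+C\qquad(\tau\ge0).
\]

We finish with linear interpolations at a large value of $\tau$. Suppose that a density $h$ has masses $p_j$ in disjoint caps of radius at most $e^{-\tau}$, that $h\le Ae^{2\tau}$ in these caps, and that $h\le A$ elsewhere. Directly from the definition of $F$,
\begin{equation}\label{eq:caps}
F(h)\le\tau\sum_jp_j(2-\mu p_j)+C(A).
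\end{equation}
Let $g_\tau^{\mathcal O}$ be the uniform density on the caps of radius $e^{-\tau}/4$ centered on $\mathcal O$. On the segment from $f_\tau$ to $g_\tau^{\mathcal O}$, all the masses satisfy $p_j\ge p>2/\mu$. On the segment between the densities $g_\tau^{\mathcal O}$ of the poles and of either triangle, there are five masses with sum $1$, and so $\sum p_j(2-\mu p_j)\le2-\mu/5<0$. On all these segments $A$ is independent of $\tau$. By \eqref{eq:caps}, $F\le-L$ on them once $\tau$ is large. Choosing one such $\tau$ for both endpoints gives the required path.
\end{proof}

The next proposition completes the proof of Theorem \ref{th:main}.

\begin{proposition}
For $\lambda=12$ there is a non-axially symmetric solution invariant under $D_{3h}$.
\end{proposition}

\begin{proof}
Suppose not. Then the critical points in $X_G$ are zonal and finite in number. By Lemma \ref{lm:twelve}, the nonzero ones have negative energy and Morse index at least $1$. Choose $\delta>0$ so that $0$ is the only critical point with $E\ge-\delta$. By Lemmas \ref{lm:deform} and \ref{lm:quartic},
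\[
\widetilde H_0(E_G^{-\delta})\cong H_1(X_G,E_G^{-\delta})\cong C_1^G(0)\neq0 .
\]
So $E_G^{-\delta}$ is not path connected.

On the other hand, $C_0^G(u)=0$ at every nonzero critical point, by \eqref{eq:shift}. Lemma \ref{lm:deform} then gives $H_0(E_G^{-\delta},E_G^{-L})=0$ for large $L$. This means that every path component of $E_G^{-\delta}$ meets $E_G^{-L}$. By Lemma \ref{lm:connected}, $E_G^{-\delta}$ is path connected, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description}, Comm. Math. Phys. 143 (1992), 501--525.

\bibitem{CM} A. Carlotto and A. Malchiodi, \emph{Weighted barycentric sets and singular Liouville equations on compact surfaces}, J. Funct. Anal. 262 (2012), 409--450.

\bibitem{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

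\bibitem{CL1} C.-C. Chen and C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002), 728--771.

\bibitem{CL2} C.-C. Chen and C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{CGMZ} Z. Chen, C. Gui, A. Moradifam and S. Zhang, \emph{Uniqueness for the mean field equation on $\Sp$ and rigidity of stable CMC spheres}, arXiv:2612.34686.

\bibitem{DeM} F. De Marchis, \emph{Generic multiplicity for a scalar field equation on compact surfaces}, J. Funct. Anal. 259 (2010), 2165--2192.

\bibitem{Dj} Z. Djadli, \emph{Existence result for the mean field problem on Riemann surfaces of all genuses}, Commun. Contemp. Math. 10 (2008), 205--220.

\bibitem{DM} Z. Djadli and A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008), 813--858.

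\bibitem{DET} J. Dolbeault, M. J. Esteban and G. Tarantello, \emph{Multiplicity results for the assigned Gauss curvature problem in $\R^2$}, Nonlinear Anal. 70 (2009), 2870--2881.

\bibitem{DGJL} Z. Du, C. Gui, J. Jin and Y. Li, \emph{Multiple axially asymmetric solutions to a mean field equation on $\Sp$}, Anal. Theory Appl. 36 (2020), 19--32.

\bibitem{EF} P. Esposito and P. Figueroa, \emph{Singular mean field equations on compact Riemann surfaces}, Nonlinear Anal. 111 (2014), 33--65.

\bibitem{Fa} J. Favard, \emph{Sur les valeurs moyennes}, Bull. Sci. Math. 57 (1933), 54--64.

\bibitem{FFGG} J. Feldman, R. Froese, N. Ghoussoub and C. Gui, \emph{An improved Moser--Aubin--Onofri inequality for axially symmetric functions on $S^2$}, Calc. Var. Partial Differential Equations 6 (1998), 95--104.

\bibitem{GH} C. Gui and Y. Hu, \emph{Non-axially symmetric solutions of a mean field equation on $\Sp$}, arXiv:1709.02474.

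\bibitem{GM} C. Gui and A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018), 1169--1204.

\bibitem{GM2} C. Gui and A. Moradifam, \emph{Symmetry and rigidity results for the mean field equation and Hawking mass on $\Sp$}, arXiv:2605.15448.

\bibitem{GW} C. Gui and J. Wei, \emph{On a sharp Moser--Aubin--Onofri inequality for functions on $S^2$ with symmetry}, Pacific J. Math. 194 (2000), 349--358.

\bibitem{Ke} J. B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. 2 (1961), 262--266.

\bibitem{Li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{Lin1} C.-S. Lin, \emph{Uniqueness of solutions to the mean field equations for the spherical Onsager vortex}, Arch. Ration. Mech. Anal. 153 (2000), 153--176.

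\bibitem{Lin2} C.-S. Lin, \emph{Topological degree for mean field equations on $S^2$}, Duke Math. J. 104 (2000), 501--536.

\bibitem{Lu} M. Lucia, \emph{A deformation lemma with an application to a mean field equation}, Topol. Methods Nonlinear Anal. 30 (2007), 113--138.

\bibitem{Ma} A. Malchiodi, \emph{Morse theory and a scalar field equation on compact surfaces}, Adv. Differential Equations 13 (2008), 1109--1129.

\bibitem{SSTW} Y. Shi, J. Sun, G. Tian and D. Wei, \emph{Uniqueness of the mean field equation and rigidity of Hawking mass}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 41.

\end{thebibliography}
\end{document}
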